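\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
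\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\uTw}{\underline{\mathrm{Tw}}}
\newcommand{\Un}{\mathrm{Un}^{\mathrm{sc}}}
\newcommand{\uUn}{\underline{\mathrm{Un}}^{\mathrm{sc}}}
\newcommand{\mSet}{\mathrm{Set}^+_\Delta}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Dec}{Dec}

\title[Quillen cohomology via edgewise subdivision]{Quillen cohomology of $(\infty,2)$-categories via edgewise subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz, Nuiten and Prasma identified parameterized spectra over an $(\infty,2)$-category with diagrams of spectra on its twisted $2$-cell $\infty$-category, and its cotangent complex with the constant diagram $\Sph[-2]$. In this paper we give a short proof of this theorem. Edgewise subdivision and its left adjoint define a functor each way, and we check on simplices that both composites are the loop functor. The argument treats one simplicial direction at a time and assumes no earlier computation of a tangent category. It also applies to $(\infty,n)$-categories.
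\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quillen cohomology attaches cohomology groups to the objects of any presentable $\infty$-category $\cD$. In Lurie's formulation \cite[\S 7.3]{HA}, the coefficients for an object $X$ are the \textbf{parameterized spectra} over $X$, that is, the objects of the tangent $\infty$-category $\cT_X\cD=\Sp(\cD_{/X})$. The groups are
\[ \mathrm{H}^m_Q(X;E)=\pi_0\Map(L_X,\Sigma^mE), \]
where $L_X=\Sigma^\infty_+(\id_X)$ is the \textbf{cotangent complex}. To compute with this definition one has to know $\cT_X\cD$ and $L_X$. For an $(\infty,2)$-category $\CC$, Harpaz, Nuiten and Prasma \cite{HNP} described both in terms of the \textbf{twisted $2$-cell $\infty$-category} $\uTw_2(\CC)$, whose objects are the $2$-cells of $\CC$. Our goal is to give a simple proof of their result:

\begin{thm}\label{t:intro}
For every $(\infty,2)$-category $\CC$ there is an equivalence
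\[ \Sp\big((\Cat_{(\infty,2)})_{/\CC}\big)\stackrel{\simeq}{\lrar}\Fun(\uTw_2(\CC),\Sp), \]
natural in $\CC$, which carries $L_\CC$ to the constant functor with value $\Sph[-2]$.
\end{thm}

\begin{cor}\label{c:intro}
If the parameterized spectrum $E$ corresponds to $M\colon\uTw_2(\CC)\to\Sp$, then $\mathrm{H}^m_Q(\CC;E)\cong\pi_{-m-2}(\lim M)$.
\end{cor}

We know of two earlier approaches. The proof in \cite{HNP} starts from the computation of the tangent categories of enriched categories in \cite{HNP18}, which rests on a comparison theorem for algebras over operads \cite{HNPop} and on a theory of tangent bundles of model categories \cite{HNPtan}. It carries the case of $\infty$-categories through several model categories of enriched lifts, and then computes $L_\CC$ separately. Kositsyn \cite[Theorem A]{Kos} describes the tangent categories of $\Cat_{(\infty,n)}$ for all $n$, using a Dold--Kan correspondence for $\Theta_n$, Verdier duality for posets and the theory of Steiner complexes.

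The proof below needs none of these tools, and does not assume the case of $\infty$-categories. We view $\CC$ as a bisimplicial space and a parameterized spectrum as a system of spectra on its bisimplices (\S\ref{s:tangent}). In each simplicial direction there is the edgewise subdivision $\sd$, with left adjoint $Q$, and $QX$ contains two ends $\partial QX=X^{\op}\sqcup X$. This gives two operations on systems of spectra:
\[ (RE)(X)=\mathrm{fib}\big(E(QX)\to E(\partial QX)\big),\qquad (SM)(X)=M(\sd X). \]
The main step, Proposition~\ref{p:key}, shows that $RS\simeq\Omega$ and $SR\simeq\Omega$ on the relevant systems. The first formula comes from covering a poset of intervals by two subposets, and the second is checked on $\Delta^0$ and $\Delta^1$. Since $\Omega$ is invertible, so is $R$. We apply this once in each direction. Each application contributes one desuspension to the cotangent complex.

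The argument works with any number $n$ of directions, and we give it in that generality (Theorem~\ref{t:main}). It produces the $\infty$-category generated by the simplicial space $[k]\mapsto C_{2k+1,\dots,2k+1}$ as the indexing category for an $(\infty,n)$-category $C$. In \S\ref{s:compare} we show that for $n=2$ this agrees with $\uTw_2$ as defined in \cite{HNP}. That section is only a comparison of models and involves no spectra. For $n\geq 3$ we do not compare our indexing category with Kositsyn's.

\subsection{Acknowledgments}
Several ingredients come from earlier work. The functor $R$ is a form of the relative twisted arrow construction of \cite[\S 4.1]{HNP}, and $S$ is modeled on Baues--Wirsching cohomology \cite{BW}. The formula $SR\simeq\Omega$ was suggested by the end formula for natural transformations \cite{Gla,GHN}. The functor $Q$ appears in \cite[\S 5.2.1]{HA} and is studied in \cite{CHS}. Kositsyn also begins by writing parameterized spectra as Segal presheaves of spectra \cite[\S 2]{Kos}. Lemma~\ref{l:un} is a version of a result of \cite[\S 4.3]{HNP}, and its essential surjectivity is proved as it is there. Lemma~\ref{l:bar} is a case of the Grothendieck construction for Segal objects \cite{BdB,Ras}. We include proofs of both lemmas.

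\section{Recollections}

In this section we fix notation and state the foundational results that we use. The material of \S\ref{s:marked} is needed only for the definition of $\uTw_2$ and in \S\ref{s:compare}.

\subsection{Multisimplicial spaces}\label{s:multi}
Let $\cS$ be the $\infty$-category of spaces and let $\cP_n=\Fun((\Delta^{\op})^{n},\cS)$. We regard simplicial sets, and in particular posets, as levelwise discrete objects of $\cP_1$. The representable objects of $\cP_n$ are the external products $\Delta^{k_1}\boxtimes\dots\boxtimes\Delta^{k_n}$, which we call \textbf{multisimplices}. For $K\in\cP_1$ and $Y\in\cP_{n-1}$ we write $K\boxtimes_iY$ for the external product with $K$ placed in direction $i$.

Let $I^k\subseteq\Delta^k$ be the spine and $J\supseteq\Delta^1$ the nerve of the contractible groupoid with two objects. We take $\Cat_{(\infty,n)}\subseteq\cP_n$ to be the full subcategory of \textbf{complete $n$-fold Segal spaces}. These are the objects which are local for the maps
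\begin{enumerate}
\item[(a)] $A\boxtimes I^k\boxtimes B\to A\boxtimes\Delta^k\boxtimes B$,
\item[(b)] $A\boxtimes\Delta^0\boxtimes B\to A\boxtimes\Delta^0\boxtimes\ast$,
\item[(c)] $A\boxtimes J\boxtimes\ast\to A\boxtimes\Delta^0\boxtimes\ast$,
\end{enumerate}
where $1\leq i\leq n$ and $A\in\cP_{i-1}$, $B\in\cP_{n-i}$ are multisimplices. For $n=1$ this is $\Cat_\infty$, embedded by $K\mapsto\Map([\bullet],K)$ \cite{JT}.

Let $\tau\colon\cP_n\to\Cat_\infty$ be the colimit-preserving functor which sends $\Delta^{k_1}\boxtimes\dots\boxtimes\Delta^{k_n}$ to $[k_1]\times\dots\times[k_n]$. For $n=1$ it is the localization onto complete Segal spaces. In general $\tau Z\simeq\tau(\mathrm{diag}\,Z)$, as one sees on multisimplices. We use two theorems of Rezk \cite[Theorems 6.2 and 7.7]{Rez}:
\begin{enumerate}
\item[(R1)] If $X$ is a Segal space, then $\Map(J,X)\to X_1$ is an inclusion of components.
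\item[(R2)] The functor $\tau$ inverts fully faithful, essentially surjective maps of Segal spaces.
\end{enumerate}

\subsection{Coefficient systems}\label{s:coef}
Let $\cE$ be $\cS$ or $\Sp$. An $\cE$-valued \textbf{coefficient system} on $Z\in\cP_n$ is a limit-preserving functor $E\colon((\cP_n)_{/Z})^{\op}\to\cE$. Equivalently, it is an arbitrary presheaf on the $\infty$-category of multisimplices over $Z$. Systems of spaces are the same as objects of $(\cP_n)_{/Z}$. Systems of spectra therefore form the $\infty$-category
\[ \Coef(Z)\simeq\Sp\big((\cP_n)_{/Z}\big),\qquad\text{with}\quad\Map_{/Z}(X,\Omega^\infty E)\simeq\Omega^\infty(E(X)). \]
For $E\in\Coef(Z)$ and $X'\to X\to Z$, we write $E(X,X')$ for the fiber of $E(X)\to E(X')$.

\begin{defn}
A system $E$ on $Z$ \textbf{inverts} a map $U\to V$ in $\cP_n$ if $E(V)\to E(U)$ is an equivalence for every map $V\to Z$. It inverts a map $K\to K'$ in $\cP_1$ \textbf{in direction $i$} if it inverts $K\boxtimes_iY\to K'\boxtimes_iY$ for all $Y$. We say that $E$ is, in direction $i$,
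\begin{itemize}
\item \textbf{Segal} if it inverts all $I^k\to\Delta^k$;
\item \textbf{categorical} if it is Segal and inverts $\Delta^1\to\Delta^0$;
\item \textbf{covariant} if it inverts all $\{0\}\to\Delta^k$.
\end{itemize}
When no direction is named, the condition is imposed in all directions.
\end{defn}

\begin{rem}\label{r:closure}
The maps inverted by $E$ are closed under composition, cobase change, retracts and colimits. In particular it is enough to test on multisimplices $Y$. Moreover, if $u$ and $vu$ are inverted then so is $v$. This has two consequences, in any given direction. A covariant system inverts every map of simplices which preserves the first vertex. A categorical system inverts every surjection $\Delta^m\to\Delta^k$, because the induced map $I^m\to I^k$ is a composite of cobase changes of $\Delta^1\to\Delta^0$.
\end{rem}

The following lemma is standard.

\begin{lem}\label{l:cov}
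The $\infty$-category of covariant $\cE$-valued systems on $Z$ is equivalent to $\Fun(\tau Z,\cE)$, naturally in $Z$. The value of a covariant system on $X\to Z$ is the limit over $\tau X$ of the corresponding functor.
\end{lem}
\begin{proof}
By descent \cite[Theorem 6.1.3.9]{HTT}, the $\infty$-category of systems on $Z$ is the limit of those on the multisimplices over $Z$. The same holds for covariant systems, since covariance is tested on multisimplices, and it holds for $\Fun(\tau Z,\cE)$. So it suffices to give a natural equivalence when $Z$ is a multisimplex.

For $Z=\Delta^k$, let $\phi\colon(\Delta_{/[k]})^{\op}\to[k]$ send a simplex $\beta$ to $\beta(0)$. This functor is natural in $[k]$. It has a fully faithful left adjoint, which sends $a$ to the face $\{a,\dots,k\}$. The counit at $\beta$ is the factorization of $\beta$ through $\{\beta(0),\dots,k\}$. Thus $\phi^*$ is fully faithful, and its image consists of the systems which send these factorizations to equivalences. Covariant systems do so by Remark~\ref{r:closure}, and every system in the image of $\phi^*$ is covariant. For a general multisimplex, take the product of these adjunctions.

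The equivalence preserves constant diagrams. Passing to right adjoints over $X$ gives the last assertion.
\end{proof}

A map of posets $P'\to P$ is \textbf{coinitial} if all the comma posets $P'_{/p}$ are weakly contractible. Restriction along such a map does not change limits \cite[Theorem 4.1.3.1]{HTT}. Applying Lemma~\ref{l:cov} to the system $K\mapsto M(K\boxtimes_iY)$ on $P$, we obtain:

\begin{cor}\label{c:coinitial}
A system $M$ which is covariant in direction $i$ inverts every coinitial map of posets in direction $i$.
\end{cor}

\subsection{Marked-simplicial categories}\label{s:marked}
Let $\II$ be a fibrant category enriched in the model category $\mSet$ of marked simplicial sets. The \textbf{bar construction} of an enriched functor $F\colon\II\to\mSet$ is the simplicial object
\[ (BF)_k=\coprod_{i_0,\dots,i_k}F(i_0)\times\II(i_0,i_1)\times\dots\times\II(i_{k-1},i_k). \]
We view it as a simplicial object of $\Cat_\infty$, and hence as an object of $\cP_2$ with $k$ in the first direction. The \textbf{nerve} of $\II$ is $N\II=B(\ast)$. We use the following results of Lurie \cite{Goo}.

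\begin{enumerate}
\item[(L1)] Sending $\CC$ to the completion $\widehat\CC$ of $N\CC$ identifies the $\infty$-category of marked-simplicial categories with $\Cat_{(\infty,2)}$. The map $N\CC\to\widehat\CC$ is an equivalence on mapping $\infty$-categories and is surjective on components of the space of objects (Theorems 0.0.3 and 1.2.13).
\item[(L2)] Let $T$ be the scaled nerve of $\II$. There is a simplicial model structure on marked simplicial sets over $T$, with mapping spaces $\Map^\sharp_T$, in which every object is cofibrant. The fibrant objects are the locally coCartesian fibrations $Y\to T$, with the locally coCartesian edges marked, such that over each thin triangle the marked edges above $\Delta^{\{0,1\}}$ are coCartesian for $Y\times_T\Delta^2\to\Delta^2$. Fibrations are inner fibrations, and induce fibrations in $\mSet$ on the fibers over vertices of $T$ (\S 3.2).
\item[(L3)] The \textbf{scaled unstraightening} $\Un$ is a right Quillen equivalence to this model category from the projective model category of enriched functors $\II\to\mSet$. It commutes with base change in $\II$. For fibrant $F$, the fiber of $\Un F$ over $i$ is naturally equivalent to $F(i)$ (Theorem 3.8.1, Remarks 3.5.16 and 3.5.17, Proposition 3.6.1).
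\end{enumerate}
We write $\uUn F$ for the $\infty$-category presented, in the Joyal model structure, by the underlying simplicial set of $\Un F$.

\section{The twisted $2$-cell $\infty$-category}

In this section we define the indexing category which our proof produces, and state its relation to the one in \cite{HNP}.

The \textbf{edgewise subdivision} $\sd\colon\cP_1\to\cP_1$ is restriction along $[k]\mapsto[k]^{\op}\ast[k]\cong[2k+1]$. It preserves limits and colimits, and its left adjoint $Q$ satisfies $Q\Delta^k=\Delta^{2k+1}$. The two halves of the join give a natural map
\[ \partial QK:=K^{\op}\sqcup K\lrar QK. \]
We write $\sd_i$, $Q_i$ and $\partial Q_i$ for the colimit-preserving endofunctors of $\cP_n$ which apply these functors in direction $i$. For example, $Q_i(K\boxtimes_iY)=QK\boxtimes_iY$. Again $Q_i$ is left adjoint to $\sd_i$.

The simplicial set $\sd\Delta^k$ is the poset of intervals $[a,b]\subseteq[k]$, ordered by inclusion. On quasi-categories, $\sd$ is the twisted arrow category $\Tw$. This is compatible with the embedding $\Cat_\infty\subseteq\cP_1$. Indeed, $\sd$ preserves Reedy fibrant complete Segal spaces \cite[Theorem 4.10]{MR}, and it commutes with taking vertices levelwise, which is the Quillen equivalence to quasi-categories of \cite{JT}.

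\begin{defn}
For $C\in\Cat_{(\infty,n)}$ we put $\Tw^\Delta_n(C)=\tau(\sd_n\cdots\sd_1C)$. This is the $\infty$-category generated by the simplicial space $[k]\mapsto C_{2k+1,\dots,2k+1}$.
\end{defn}

\begin{defn}[{\cite[\S 3]{HNP}}]
Let $\CC$ be a fibrant marked-simplicial category. Let $\CC_{\Tw}$ be obtained from it by applying $\Tw$ to each mapping object and marking the equivalences. The \textbf{twisted $2$-cell $\infty$-category} of $\CC$ is
\[ \uTw_2(\CC)=\uUn\big(\Map\colon\CC_{\Tw}^{\op}\times\CC_{\Tw}\to\mSet\big). \]
\end{defn}

We prove the following comparison in \S\ref{s:compare}, independently of \S\ref{s:main}.

\begin{pro}\label{p:compare}
There is an equivalence $\uTw_2(\CC)\simeq\Tw_2^\Delta(\widehat\CC)$, natural in $\CC$.
\end{pro}

\section{Quillen cohomology of $(\infty,n)$-categories}\label{s:main}

In this section we prove the following theorem, whose case $n=2$ gives Theorem~\ref{t:intro}.

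\begin{thm}\label{t:main}
For $C\in\Cat_{(\infty,n)}$ there is an equivalence
\[ U_C\colon\cT_C\Cat_{(\infty,n)}\stackrel{\simeq}{\lrar}\Fun(\Tw^\Delta_n(C),\Sp) \]
which carries $L_C$ to the constant functor with value $\Sph[-n]$. It is natural in $C$, with respect to pullback on the left and restriction on the right.
\end{thm}

By Lemma~\ref{l:cov}, the right hand side consists of the covariant systems on $\sd_n\cdots\sd_1C$. In \S\ref{s:tangent} we show that the left hand side consists of the categorical systems on $C$. In \S\ref{s:key} we show that subdividing turns the second condition into the first.

\subsection{Parameterized spectra as coefficient systems}\label{s:tangent}

\begin{pro}\label{p:tangent}
The tangent $\infty$-category $\cT_C\Cat_{(\infty,n)}$ is the full subcategory of $\Coef(C)$ spanned by the categorical systems.
\end{pro}
\begin{proof}
The subcategory $\Cat_{(\infty,n)}\subseteq\cP_n$ is closed under limits. So the tangent $\infty$-category consists of those $E\in\Coef(C)$ for which all the objects $\Omega^\infty\Sigma^mE$ are local for the maps (a), (b) and (c) of \S\ref{s:multi}. Since $C$ is local, this says that $E$ inverts these maps.

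Inverting (a) means that $E$ is Segal. For such an $E$, we claim that inverting (c) is equivalent to inverting
\begin{enumerate}
\item[(c$'$)] $A\boxtimes\Delta^1\boxtimes\ast\to A\boxtimes\Delta^0\boxtimes\ast$.
\end{enumerate}
Fix a map $A\boxtimes\Delta^0\boxtimes\ast\to C$ and put $e(K)=E(A\boxtimes K\boxtimes\ast)$. For every integer $m$, the simplicial space $\Omega^\infty\Sigma^me(\Delta^\bullet)$ is a Segal space. By (R1), the map $\Omega^\infty\Sigma^me(J)\to\Omega^\infty\Sigma^me(\Delta^1)$ is bijective on $\pi_1$. As $m$ is arbitrary, $e(J)\to e(\Delta^1)$ is an equivalence, and the claim follows.

A categorical system inverts (a) and (c$'$) by definition, and (b) by Remark~\ref{r:closure}. Conversely, suppose that $E$ inverts (a) and (c$'$). We show that it is categorical in direction $i$ by descending induction on $i$. Consider the square
\[ \xymatrix{
A\boxtimes\Delta^1\boxtimes B\ar[r]\ar[d] & A\boxtimes\Delta^0\boxtimes B\ar[d]\\
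A\boxtimes\Delta^1\boxtimes\ast\ar[r] & A\boxtimes\Delta^0\boxtimes\ast.
} \]
Every map from the top right corner to $C$ factors through the bottom right corner, because $C$ is local for (b). The vertical maps are composites of surjections in directions greater than $i$, so $E$ inverts them by induction and Remark~\ref{r:closure}. The bottom map is (c$'$). Hence $E$ inverts the top map.
\end{proof}

\subsection{Subdividing in one direction}\label{s:key}
Let $Z\in\cP_n$ be arbitrary. We fix a direction $i$ and drop it from the notation $\sd_i$, $Q_i$, $\partial Q_i$.

\begin{cons}
Define functors $R\colon\Coef(Z)\to\Coef(\sd Z)$ and $S\colon\Coef(\sd Z)\to\Coef(Z)$ by
\[ (RE)(X)=E(QX,\partial QX),\qquad (SM)(X)=M(\sd X). \]
In the first formula, $X\to\sd Z$ determines $QX\to Z$ by adjunction. Both formulas take colimits in $X$ to limits, and both functors are natural in $Z$.
\end{cons}

\begin{rem}\label{r:other}
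For $j\neq i$, the functors $\sd$, $Q$ and $\partial Q$ commute with $K\boxtimes_j-$. Hence $R$ and $S$ preserve the properties of being categorical or covariant in direction $j$.
\end{rem}

\begin{pro}\label{p:key}
Let $E\in\Coef(Z)$ be categorical in direction $i$ and let $M\in\Coef(\sd Z)$ be covariant in direction $i$. Then:
\begin{enumerate}
\item $RE$ is covariant in direction $i$.
\item $SM$ is categorical in direction $i$.
\item There is a natural equivalence $RSM\simeq\Omega M$.
\item There is a natural equivalence $SRE\simeq\Omega E$.
\end{enumerate}
\end{pro}
\begin{proof}
We evaluate all systems on objects $K\boxtimes_iY$, where $K$ is a simplicial set and $Y$ is a multisimplex. Every construction below acts only on $K$, so we omit $Y$ from the notation.

(1) The spine of $Q\Delta^k=\Delta^{2k+1}$ is obtained from the spines of the two halves by attaching the middle edge $\Delta^1=Q\{0\}$ along its boundary. Since $E$ is Segal, restriction gives equivalences
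\[ (RE)(\Delta^k)\simeq E(I^{2k+1},I^k\sqcup I^k)\simeq E(\Delta^1,\partial\Delta^1)=(RE)(\{0\}). \]

(2) By Corollary~\ref{c:coinitial}, it suffices to see that $\sd I^k\to\sd\Delta^k$ and $\sd\Delta^1\to\sd\Delta^0$ are coinitial. Here $\sd I^k$ is the poset of intervals of length at most $1$. Its comma poset over $[a,b]$ is the zigzag
\[ \{a\}\subseteq[a,a+1]\supseteq\{a+1\}\subseteq\dots\supseteq\{b\}, \]
which is weakly contractible. The only comma poset of the second map is $\sd\Delta^1$, which is such a zigzag as well.

(3) Let $P=\sd Q\Delta^k$ be the poset of intervals in $[k]^{\op}\ast[k]$. Partition it into the intervals $P_-$ contained in the left half, the intervals $P_+$ contained in the right half, and the intervals $P_0\cong[k]\times[k]$ which meet both halves. Then $\sd\partial Q\Delta^k=P_-\sqcup P_+$, and the unit $\Delta^k\to P$ is the diagonal of $P_0$.

Put $U_\pm=P_\pm\cup P_0$. No chain in $P$ meets both $P_-$ and $P_+$, so $P=U_-\sqcup_{P_0}U_+$ as a simplicial set. This is also a pushout in $\cP_1$, since the maps are injective. Therefore
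\[ (RSM)(\Delta^k)=M(P,P_-\sqcup P_+)\simeq M(U_-,P_-)\times_{M(P_0)}M(U_+,P_+). \]
The inclusions $P_\pm\subseteq U_\pm$ are coinitial: an interval in $U_\pm$ has a largest subinterval in $P_\pm$, namely its intersection with the corresponding half. So $M(U_\pm,P_\pm)\simeq 0$ by Corollary~\ref{c:coinitial}. The diagonal $\Delta^k\to P_0$ is coinitial as well, since it preserves the least element. We conclude that
\[ (RSM)(\Delta^k)\simeq\Omega M(P_0)\simeq\Omega M(\Delta^k). \]
All these posets and maps are functorial in $[k]$, and by the triangle identity the composite $\Delta^k\to P\to\sd Z$ is the given map. The equivalence is thus natural in the multisimplex over $\sd Z$, and in $M$.

(4) For $X\to Z$, let $c\colon Q\sd X\to X$ be the counit. Let $s\colon(\sd X)^{\op}\to X$ and $t\colon\sd X\to X$ be its restrictions to the two ends. The natural square
\[ \xymatrix{
\partial Q\sd X\ar[r]\ar[d]_{s\sqcup t} & Q\sd X\ar[d]^c\\
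X\sqcup X\ar[r] & X
} \]
induces a map of systems
\[ \Omega E(X)\simeq E(X,X\sqcup X)\lrar E(Q\sd X,\partial Q\sd X)=(SRE)(X). \]
By (1) and (2), both sides are Segal in direction $i$. So it suffices to show that $E$ inverts $s$, $t$ and $c$ for $X=\Delta^0$ and $X=\Delta^1$.

For $X=\Delta^0$, the maps $s$ and $t$ are isomorphisms and $c$ is $\Delta^1\to\Delta^0$.

For $X=\Delta^1$, the subdivision $\sd X$ consists of the two edges $\{0\}\subseteq[0,1]\supseteq\{1\}$. Each of $s$ and $t$ collapses one edge and maps the other isomorphically onto $X$, so it is a cobase change of $\Delta^1\to\Delta^0$. Finally, $Q\sd X=\Delta^3\sqcup_{\Delta^1}\Delta^3$, and $c$ is given on the three pieces by the maps to $[1]$ with values
\[ (0,0,0,1),\qquad(0,1),\qquad(0,1,1,1). \]
These are surjective, so $E$ inverts them by Remark~\ref{r:closure}. Hence $E$ inverts $c$.
\end{proof}

\subsection{Proof of the main theorem}

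\begin{proof}[Proof of Theorem~\ref{t:main}]
For $0\leq i\leq n$, let $\cA_i\subseteq\Coef(\sd_i\cdots\sd_1C)$ consist of the systems which are covariant in directions $1,\dots,i$ and categorical in the remaining directions. These are stable subcategories. By Proposition~\ref{p:tangent} and Lemma~\ref{l:cov},
\[ \cA_0=\cT_C\Cat_{(\infty,n)},\qquad\cA_n\simeq\Fun(\Tw^\Delta_n(C),\Sp). \]
By Proposition~\ref{p:key} and Remark~\ref{r:other}, the functors $R$ and $S$ for direction $i$ restrict to $R_i\colon\cA_{i-1}\to\cA_i$ and $S_i\colon\cA_i\to\cA_{i-1}$, and both composites are $\Omega$. So $R_i$ is an equivalence with inverse $\Sigma S_i$. We put $U_C=R_n\cdots R_1$, which is natural in $C$.

For $E\in\cA_0$ we now have $E\simeq\Sigma^nS_1\cdots S_nU_CE$. Evaluating on $C$ and using Lemma~\ref{l:cov} gives
\[ E(C)\simeq\Sigma^n(U_CE)(\sd_n\cdots\sd_1C)\simeq\Sigma^n\lim_{\Tw^\Delta_n(C)}U_CE, \]
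naturally in $E$. After applying $\Omega^\infty$, the left side is $\Map(L_C,E)$ and the right side is the space of maps from the constant functor $\Sph[-n]$ to $U_CE$. By the Yoneda lemma, $U_C(L_C)$ is this constant functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intro} and Corollary~\ref{c:intro}]
Apply Theorem~\ref{t:main} to $C=\widehat\CC$, and use (L1) and Proposition~\ref{p:compare}. For the corollary, note that $\pi_0\Map(\Sph[-2],\Sigma^mM)\cong\pi_{-m-2}(\lim M)$.
\end{proof}

\begin{rem}
Let $\alpha\colon f\Rightarrow g$ be a $2$-cell of $\CC$. By construction, $\Omega^\infty(U_CE)(\alpha)$ is the space of $2$-cells of $\Omega^\infty E$ which lie over $\alpha$ and go from the zero lift of $f$ to the zero lift of $g$. The equivalence of \cite{HNP} has the same values, so the shift $[-2]$ is measured in the same normalization.
\end{rem}

\section{Scaled unstraightening and the bar construction}\label{s:compare}

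In this section we prove Proposition~\ref{p:compare}. Let $\II$ be a fibrant marked-simplicial category and $F\colon\II\to\mSet$ a projectively fibrant enriched functor. We will deduce the comparison from the following statement.

\begin{pro}\label{p:bar}
There is an equivalence $\uUn F\simeq\tau BF$, natural in the pair $(\II,F)$.
\end{pro}

Let $\cF$ be the $\infty$-category underlying the projective model category of enriched functors $\II\to\mSet$. Let $\cF^{\lft}_{/F}\subseteq\cF_{/F}$ consist of those $G\to F$ for which each $G(i)\to F(i)$ is equivalent to a left fibration. We show that it describes the space-valued functors on both sides.

\begin{lem}\label{l:un}
The functor $\Un$ induces an equivalence $\cF^{\lft}_{/F}\simeq\Fun(\uUn F,\cS)$.
\end{lem}
\begin{proof}
Put $X=\Un F$, and let $\cL$ be the $\infty$-category underlying the model category of (L2). By (L3), $\cF^{\lft}_{/F}$ is equivalent to the full subcategory of $\cL_{/X}$ on the maps which are equivalent to left fibrations over each vertex of $T$. We identify this subcategory with the $\infty$-category of left fibrations over the simplicial set $X$, which is $\Fun(\uUn F,\cS)$ by \cite[Theorem 2.2.1.2]{HTT}.

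Given a left fibration $Y\to X$, mark the edges of $Y$ whose images are marked. Over any simplex of $T$, an edge of $Y$ is coCartesian if and only if its image in $X$ is \cite[Proposition 2.4.1.3]{HTT}. So $Y$ is fibrant in the sense of (L2). For a second left fibration $Y'\to X$, the map $\Map^\sharp_T(Y,Y')\to\Map^\sharp_T(Y,X)$ is a base change of the left fibration $\Fun(Y,Y')\to\Fun(Y,X)$. Its target is a Kan complex, so it is a Kan fibration. Its fiber $\Map_X(Y,Y')$ therefore computes the mapping space in $\cL_{/X}$. Thus left fibrations over $X$ embed fully faithfully in our subcategory.

Any object of the subcategory is represented by a fibration $q\colon Y\to X$. This is an inner fibration which preserves locally coCartesian edges over $T$, and it is a left fibration over each vertex of $T$. By \cite[Proposition 2.4.2.11]{HTT}, $q$ is a locally coCartesian fibration. Its fibers are Kan complexes, so it is a left fibration \cite[Propositions 2.4.2.4 and 2.4.2.8]{HTT}. The marking of $Y$ agrees with the one above, since both consist of the locally coCartesian edges over $T$.
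\end{proof}

\begin{lem}\label{l:bar}
The functor $B$ induces an equivalence $\cF^{\lft}_{/F}\simeq\Fun(\tau BF,\cS)$.
\end{lem}
\begin{proof}
Let $\cM\subseteq\Fun(\Delta^{\op},\Cat_\infty)_{/N\II}$ consist of the objects which, viewed as systems of spaces on $N\II$, are covariant in the first direction. Writing $Z_0(i)$ for the fiber of $Z_0$ over the object $i$, this means that
\[ Z_k\simeq\coprod_{i_0,\dots,i_k}Z_0(i_0)\times\II(i_0,i_1)\times\dots\times\II(i_{k-1},i_k). \]
We first show that $B\colon\cF\to\cM$ is an equivalence. Since $\Cat_\infty$ is Cartesian closed, $\cM$ is closed under colimits. The functors $Z\mapsto Z_0(i)$ preserve colimits and are jointly conservative. Colimits in $\cF$ are computed objectwise, so $B$ preserves them and has a right adjoint $B'$.

For $K\in\Cat_\infty$, the object $K\times\II(i,-)$ corepresents $G\mapsto\Map(K,G(i))$ on $\cF$. The identity of $i$ gives a map
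\[ j_i\colon K\lrar B(K\times\II(i,-)), \]
where $K$ is constant in the first direction. We claim that every $Z\in\cM$ inverts $j_i$.

For $X\in\cP_2$, let $\Dec X$ be its restriction along $[k]\mapsto[0]\ast[k]$ in the first direction. Consider the degeneracy map $X_0\to\Dec X$, whose source is again constant in the first direction. It commutes with colimits in $X$. For $X=\Delta^m\boxtimes Y$ it is the coproduct over $a\in[m]$ of the first vertex inclusions $\{a\}\boxtimes Y\to\Delta^{\{a,\dots,m\}}\boxtimes Y$. So $Z$ inverts it for every $X$. For $X=K\times N\II$ it is the coproduct of all the maps $j_{i'}$. The map $j_i$ is a retract of this coproduct, as one sees by projecting the other summands to $K$. This proves the claim.

The claim says that $\Map_\cM(B(K\times\II(i,-)),Z)\simeq\Map(K,Z_0(i))$, that is, $(B'Z)(i)\simeq Z_0(i)$. Under this identification the unit $G\to B'BG$ is the identity at each $i$. So $B$ is fully faithful and $B'$ is conservative, and $B$ is an equivalence.

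It follows that $\cF_{/F}\simeq\cM_{/BF}$. Recall that the covariant simplicial spaces over a complete Segal space are again complete Segal spaces, and correspond to left fibrations \cite{BdB}. In particular, every covariant system of spaces on $BF$ lies in $\cM_{/BF}$. For $G\to F$, the map $BG\to BF$ is covariant in the first direction, and each $(BG)_k\to(BF)_k$ is a base change of $\coprod_iG(i)\to\coprod_iF(i)$. So it is covariant in the second direction if and only if $G$ lies in $\cF^{\lft}_{/F}$. Now apply Lemma~\ref{l:cov}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bar}]
The two lemmas give $\Fun(\uUn F,\cS)\simeq\Fun(\tau BF,\cS)$. Up to equivalence, every object of $\uUn F$ or of $\tau BF$ is a pair $(i,x)$ with $x\in F(i)$. In both lemmas, $G\to F$ goes to a functor whose value at $(i,x)$ is the fiber of $G(i)\to F(i)$ over $x$. So the equivalence commutes with evaluation at these pairs. It therefore matches the corepresentable functors, which gives $\uUn F\simeq\tau BF$.

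A map $(\II,F)\to(\II',F')$ consists of a functor $g\colon\II\to\II'$ and a map $F\to g^*F'$. For a fibration $G'\to F'$, both $\Un$ and $B$ take $F\times_{g^*F'}g^*G'$ to the corresponding base change of their value on $G'$. So the equivalence of functor categories is natural with respect to restriction, and hence with respect to left Kan extension. Restricting to corepresentable functors gives the asserted naturality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compare}]
Take $\II=\CC_{\Tw}^{\op}\times\CC_{\Tw}$ and $F=\Map$. Then $(BF)_k$ is the $\infty$-category of strings
\[ x_k\to\dots\to x_0\to y_0\to\dots\to y_k \]
in $\CC_{\Tw}$, compatibly with the simplicial operators. In other words, $BF=\sd_1N(\CC_{\Tw})$. Since $\Tw$ preserves products and coproducts, $N(\CC_{\Tw})\simeq\sd_2N\CC$. Proposition~\ref{p:bar} now gives a natural equivalence $\uTw_2(\CC)\simeq\tau(\sd_1\sd_2N\CC)$.

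It remains to see that $\tau\sd_1\sd_2$ inverts $N\CC\to\widehat\CC$. For $Z\in\cP_2$ there is a natural coend formula
\[ \tau Z\simeq\int^{[l]\in\Delta}\tau(Z_{\bullet,l})\times[l], \]
as both sides preserve colimits and agree on multisimplices. So it suffices to show that $\tau\sd$ inverts each of the maps of Segal spaces
\[ X:=(N\CC)_{\bullet,2l+1}\lrar\widehat\CC_{\bullet,2l+1}=:X'. \]
By (L1), $X_0\to X'_0$ is surjective on components and $X_k\simeq X'_k\times_{(X'_0)^{k+1}}X_0^{k+1}$ for all $k$. Taking $k=1$ shows that $X_1\to X'_1$ is surjective on components. Comparing the cases $k=3$ and $k=1$ gives $X_3\simeq X'_3\times_{(X'_1)^2}X_1^2$. Thus the map of Segal spaces $\sd X\to\sd X'$ is essentially surjective and fully faithful, and $\tau$ inverts it by (R2).
\end{proof}

\end{document}
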